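\documentclass[reqno,english]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Del}{Del}
\DeclareMathOperator{\Vor}{Vor}
\newcommand{\exshift}[1]{\Delta^{ex}(#1)}

\title{The typical algebraic shifting of a surface via graph minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bulavka, Nevo and Peled proved that every dense enough Delaunay triangulation of a closed Riemannian surface edge contracts to any prescribed triangulation of that surface. They deduced that the exterior algebraic shifting of a random Delaunay triangulation is asymptotically almost surely a homology lex-segment complex. We give short proofs of both theorems. The main observation is that a triangulation contracts to a triangulation $K$ of the same surface as soon as its graph has the graph of the barycentric subdivision of $K$ as an abstract minor. Such a minor can be read off from the Voronoi cells. Our proof of the second theorem uses no precomputed shiftings and works in every characteristic.
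\end{abstract}

\maketitle

\section{Introduction}
Call a simplicial complex on $[n]$ \emph{shifted} if replacing a vertex of a face by a smaller vertex outside that face always gives a face. Exterior algebraic shifting, due to Kalai~\cite{Kalai84}, turns a simplicial complex $K$ into a shifted complex $\exshift K$ with the same face numbers and the same Betti numbers over a chosen field $\F$; see the survey~\cite{Kalai02}. Two triangulations of one surface with equally many vertices may have different shiftings, and Keehn and Nevo~\cite{KN} listed the possibilities in low genus. Bulavka, Nevo and Peled~\cite{BNP} showed that for random Delaunay triangulations one outcome is typical. This note gives a simpler proof of their result, and of the universality theorem on which it rests.

Throughout, $S$ is a closed connected surface with Euler characteristic $\chi$, and $\beta=\dim H_2(S;\F)\in\{0,1\}$. Sets of equal size are compared lexicographically. For $n\ge 10-3\chi$, the \emph{homology lex-segment complex} $\Delta_\F(S,n)$ has vertex set $[n]$ and the following faces:
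\begin{itemize}
\item the edges $A\le\{3,n\}$, and the edges $\{4,j\}$ with $5\le j\le 10-3\chi$;
\item the triangles $A\le\{1,3,n\}$, the triangles $\{1,4,j\}$ with $5\le j\le 9-2\chi-\beta$, and, if $\beta=1$, the triangle $\{2,3,4\}$.
\end{itemize}
Substituting $\chi=2-2g$ or $\chi=2-g$ gives the complexes $\Delta(S_g,n)$, $\Delta_0(N_g,n)$ and $\Delta_2(N_g,n)$ of~\cite{BNP}.

When $S$ is Riemannian, $\Del(P)$ denotes the Delaunay complex of a finite set $P\subseteq S$. The related notions are recalled in Section~\ref{sec:prelim}. The first theorem we reprove is~\cite[Theorem 1.1]{BNP}.

\begin{theorem}[Universality]\label{t:universal}
For every triangulation $K$ of a closed connected Riemannian surface $S$ there is $\rho>0$ with the following property. Whenever a finite set $P\subseteq S$ is $\rho$-dense and locally in general position, $\Del(P)$ can be reduced to $K$ by edge contractions, passing only through triangulations of $S$.
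\end{theorem}

The second is~\cite[Theorem 1.2]{BNP}. It is proved there in characteristics $0$ and $2$, and the other characteristics are left open.

\begin{theorem}[Concentration]\label{t:random}
Let $\F$ be any field, and let $P_n$ consist of $n$ independent points of a closed connected Riemannian surface $S$, each distributed according to the normalized volume. Then $\exshift{\Del(P_n)}=\Delta_\F(S,n)$ asymptotically almost surely (a.a.s.) as $n\to\infty$.
\end{theorem}

The proof of Theorem~\ref{t:universal} in~\cite{BNP}, the only earlier one we know of, redraws $K$ along the edges of a partly contracted Delaunay triangulation. To preserve the embedding it uses smoothing, transversality, tubular neighborhoods, three nested discs at each vertex, disc subcomplexes approximating them, and control of cyclic orders. We show that the embedding need not be tracked at all. Write $\sd K$ for the barycentric subdivision of $K$.

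\begin{theorem}[From minors to contractions]\label{t:minor}
Let $T$ and $K$ be triangulations of $S$. If the graph of $\sd K$ is a minor of the graph of $T$, then $T$ can be reduced to $K$ by edge contractions, passing only through triangulations of $S$.
\end{theorem}

The hypothesis concerns abstract graphs, and for $T=\Del(P)$ it is checked in a few lines.

To deduce Theorem~\ref{t:random} we keep the strategy of~\cite{BNP}, which carries information from a fixed triangulation to $\Del(P_n)$ along vertex-splits. There the fixed triangulation has a homology lex-segment as its shifting. It is built from examples computed in~\cite{KN}, using a formula for the shifting of a union. We instead separate the conclusion into two rank conditions and use a different triangulation for each, so that neither the examples nor the formula are needed. The separate result of~\cite{BNP} on random subdivisions of graphs is not treated here.

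\medskip
{\bf Outline.}
Section~\ref{sec:prelim} collects the background we use. Theorems~\ref{t:minor} and~\ref{t:universal} are proved in Section~\ref{sec:minors}, and Theorem~\ref{t:random} in Section~\ref{sec:random}. Section~\ref{sec:conclude} comments on triangulations that do not come from a metric.

\section{Preliminaries}\label{sec:prelim}

\subsection{Algebraic shifting}
Shifting depends only on the characteristic of $\F$, so we assume that $\F$ has infinite transcendence degree over its prime field. \emph{Generic} means having algebraically independent coordinates over the prime field. Let $K$ be a complex with vertex set $K_0=[n]$, let $(e_v)$ be the standard basis of $\F^n$, and let $(f_i)$ be a generic basis. For $A\subseteq[n]$ write $e_A$ and $f_A$ for the corresponding exterior products. Then $\exshift K$ consists of the sets $B$ for which $f_B$ is not spanned by the $f_A$ with $A<B$ in
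\[
\textstyle\bigwedge K=\bigwedge\F^n/(e_A: A\notin K).
\]
We use two basic properties, due to Bj\"orner and Kalai~\cite{BK}.
\begin{itemize}
\item[(A1)] $\exshift K$ is a shifted simplicial complex with the same face numbers as $K$.
\item[(A2)] If $\dim K=2$, then exactly $\dim H_2(K;\F)$ triangles of $\exshift K$ avoid the vertex $1$.
\end{itemize}

\medskip\noindent
{\bf Stresses and motions.}
The following notions, and their relation to shifting, come from~\cite{Kalai85} and~\cite{BNPvol} respectively. We include the short proofs to make it plain that the characteristic plays no role.

A \emph{stress} of $K$ at $p\colon K_0\to\F^4$ is a family of scalars $\omega_{uv}=-\omega_{vu}$, vanishing unless $uv$ is an edge, such that
\begin{equation}\label{eq:stress}
\sum_u\omega_{uv}\,p_u=0\qquad\text{for every vertex }v.
\end{equation}
We call $K$ \emph{$4$-acyclic} if it has no nonzero stress at a generic $p$.

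A \emph{motion} of $K$ at $p\colon K_0\to\F^2$ is a map $q\colon K_0\to\F^2$ such that
\begin{equation}\label{eq:motion}
\det(q_a,p_b-p_c)+\det(q_b,p_c-p_a)+\det(q_c,p_a-p_b)=0\qquad\text{for every triangle }abc\in K.
\end{equation}
The left side is the derivative of $\det(p_b-p_a,p_c-p_a)$ in the direction $q$. Hence $q_v=Mp_v+t$ is a motion whenever $M$ is a matrix of trace zero and $t\in\F^2$. For generic $p$ and $n\geq 3$, these \emph{trivial} motions form a space of dimension $5$. We call $K$ \emph{area-rigid} if it has no other motion at a generic $p$.

The rank of each of the systems \eqref{eq:stress} and \eqref{eq:motion} is largest at generic $p$. To establish either property it therefore suffices to find one $p$ with no nonzero stress, respectively with a motion space of dimension at most $5$.

\begin{lemma}\label{l:dictionary}
Let $K$ have $n\ge4$ vertices.
\begin{enumerate}
\item $K$ is $4$-acyclic if and only if every edge of $\exshift K$ meets $[4]$.
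\item $K$ is area-rigid if and only if $\{1,3,n\}\in\exshift K$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The pairs meeting $[4]$ form an initial segment. So they include all edges of $\exshift K$ exactly when the elements $f_i\wedge e_v$, with $i\le4$ and $v\in[n]$, span $\bigwedge^2K$. Let $p_u$ list the $u$-th coordinates of $f_1,\dots,f_4$. A linear functional $\omega$ on $\bigwedge^2K$ vanishes on these elements if and only if $\omega_{uv}=\omega(e_u\wedge e_v)$ is a stress at $p$.

(2) Rescale the $e_v$ so that $f_1=\sum_v e_v$. Let $p_v$ list the new $v$-th coordinates of $f_2,f_3$, so that $p$ is generic. View $q\colon K_0\to\F^2$ as a pair of vectors $g,h\in\F^n$, and set
\[
\psi(q)=f_1\wedge(g\wedge f_3+f_2\wedge h)\in\textstyle\bigwedge^3K.
\]
The coefficient of $e_a\wedge e_b\wedge e_c$ in $\psi(q)$ is the left side of \eqref{eq:motion}, so $\ker\psi$ is the motion space. The image of $\psi$ is spanned by the $2n-5$ elements $f_A$ with $A\le\{1,3,n\}$. Thus $\dim\ker\psi=5$ exactly when these are independent, that is, when all these $A$ lie in $\exshift K$. By shiftedness this means $\{1,3,n\}\in\exshift K$.
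\end{proof}

\subsection{Minors and edge contractions}
A set of vertices of a graph or complex is \emph{connected} if it is nonempty and induces a connected graph. A graph $G$ is a \emph{minor} of a graph $H$ if $H$ has disjoint connected \emph{branch sets} $B_v$, one for each vertex $v$ of $G$, with an edge between $B_u$ and $B_v$ whenever $uv$ is an edge of $G$.

Let $T$ be a \emph{triangulation} of $S$, that is, a simplicial complex homeomorphic to $S$. A \emph{missing triangle} of $T$ is a set of three pairwise adjacent vertices that is not a face. The \emph{contraction} $T/uv$ of an edge $uv$ is the image of $T$ under the identification of $u$ with $v$. The following facts are classical; see, e.g., \cite{MT}.
\begin{itemize}
\item[(T1)] An $n$-vertex triangulation of $S$ has $3n-3\chi$ edges and $2n-2\chi$ triangles. A simple graph on $n\ge3$ vertices that embeds in $S$ has at most $3n-3\chi$ edges, and its minors also embed in $S$.
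\item[(T2)] The graph of $T$ is $3$-connected.
\item[(T3)] If $|T_0|\ge5$ and the edge $uv$ lies in no missing triangle, then $T/uv$ is a triangulation of $S$.
\end{itemize}
We say that $T$ \emph{contracts to} $K$ if a sequence of contractions as in (T3) leads from $T$ to a complex isomorphic to $K$. We prove Theorems~\ref{t:universal} and~\ref{t:minor} in this form.

\subsection{The Delaunay complex}
Let $S$ be Riemannian, with distance $d$, and let $P\subseteq S$ be finite. The \emph{Voronoi cells}
\[
\Vor(a)=\{x\in S: d(x,a)=d(x,P)\},\qquad a\in P,
\]
are closed and cover $S$. The faces of $\Del(P)$ are the subsets of $P$ whose cells have a common point. Equivalently, they are the subsets lying on the boundary of an open ball that misses $P$.

The set $P$ is \emph{$\rho$-dense} if it meets every ball of radius $\rho$. In that case every point of $\Vor(a)$ is within distance $\rho$ of $a$. Let $r(S)>0$ be the minimum of the strong convexity radius and one sixth of the injectivity radius. Following~\cite{BNP}, $P$ is \emph{locally in general position} if no circle of radius less than $r(S)$ contains four of its points, and no minimal geodesic of length less than $r(S)$ contains three. The next theorem is what makes $\Del(P)$ a triangulation in the first place, both here and in~\cite{BNP}.

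\begin{theorem}[Leibon {\cite[Theorem 1]{Leibon}}]\label{t:leibon}
If $\rho\le r(S)$ and $P$ is $\rho$-dense and locally in general position, then $\Del(P)$ is a triangulation of $S$.
\end{theorem}

\section{The minors of a triangulation}\label{sec:minors}
We first prove Theorem~\ref{t:minor}, which involves no metric, and then find the required minor in $\Del(P)$. It is convenient to record branch sets by a coloring.

\begin{definition}
Let $T$ and $K$ be simplicial complexes. A map $\varphi\colon T_0\to K_0$ is a \emph{minor map} if every \emph{color class} $\varphi^{-1}(v)$ is connected and every edge of $K$ is the image of an edge of $T$. It is \emph{simplicial} if it sends faces to faces.
\end{definition}

Note that under a minor map the preimage of a connected set is connected.

\begin{lemma}\label{l:contract}
Let $T$ and $K$ be triangulations of $S$. If there is a simplicial minor map $\varphi\colon T_0\to K_0$, then $T$ contracts to $K$.
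\end{lemma}
\begin{proof}
We induct on $|T_0|$. If $\varphi$ is injective, it identifies $T$ with a subcomplex of $K$ on the same vertices, and (T1) shows that this subcomplex is $K$. Otherwise $|T_0|\ge5$, and some edge is monochromatic. It suffices to find a monochromatic edge $xy$ in no missing triangle, because $\varphi$ then induces a simplicial minor map from the triangulation $T/xy$ to $K$.

Call a missing triangle \emph{bad} if it has at most two colors. If there is none, any monochromatic edge will do. So assume that bad triangles exist.

\smallskip\noindent
{\bf Step 1:} \emph{If $C$ is bad, then $T_0\setminus C$ has at least two components.}
Every cycle in the graph of $K$ lifts to a closed walk in $T$: lift its edges, and join consecutive lifts inside color classes. Hence $\varphi_*\colon H_1(T;\Z_2)\to H_1(K;\Z_2)$ is onto. The two spaces have the same dimension, so $\varphi_*$ is injective.

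The sum $z$ of the three edges of $C$ is a cycle that $\varphi$ maps to zero. Thus $z=\partial D$ for a set $D$ of triangles of $T$, and also $z=\partial D'$ for the complementary set $D'$. Both sets are nonempty, and since $C$ is not a face, each uses a vertex outside $C$. Two triangles that share an edge not in $z$ are both in $D$ or both in $D'$. So the triangles around a vertex outside $C$ are all in $D$ or all in $D'$, and adjacent vertices outside $C$ are of the same kind. Both kinds occur, which proves the claim.

\smallskip\noindent
{\bf Step 2:} \emph{Choosing the edge.}
For a bad $C$, the set $K_0\setminus\varphi(C)$ is connected by (T2). Its preimage therefore lies in a single component of $T_0\setminus C$, which we denote by $R(C)$. Every vertex outside $R(C)$ has its color in $\varphi(C)$.

Choose a bad $C$ with $|R(C)|$ as large as possible. By Step 1 there is a vertex $x\notin C\cup R(C)$. The color class of $x$ is connected and contains a vertex of $C$, so $x$ has a neighbor $y$ of its own color.

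Suppose that $xy$ lies in a missing triangle $C'$, which is then bad. Since $x$ has no neighbor in $R(C)$, the triangle $C'$ avoids $R(C)$. Hence $\varphi(C')\subseteq\varphi(C)$, so both $R(C)$ and $R(C')$ contain the nonempty set $\varphi^{-1}(K_0\setminus\varphi(C))$. As $x\in C'\setminus C$, there is a vertex $w\in C\setminus C'$. It has a neighbor in $R(C)$, for otherwise the two vertices of $C\setminus\{w\}$ would separate $R(C)$ from $x$, contrary to (T2). Now $R(C)\cup\{w\}$ is connected, avoids $C'$ and meets $R(C')$. It is therefore contained in $R(C')$, contradicting the choice of $C$.
\end{proof}

The device of maximizing a component in Step 2 is adapted from Thomassen's proof~\cite{Thomassen} that a $3$-connected graph on at least five vertices has an edge whose contraction preserves $3$-connectivity. Lemma~\ref{l:contract} takes the place of the statement that a subdivision of $K$ contracts to $K$, for which see~\cite[Section 3]{BNP} and the earlier work of Negami~\cite{Negami}.

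\begin{proof}[Proof of Theorem~\ref{t:minor}]
Put $L=\sd K$, and take branch sets in $T$ for the graph of $L$. As long as they do not cover $T_0$, some uncovered vertex is adjacent to a branch set, and we add it to that set. This produces a minor map $\varphi\colon T_0\to L_0$.

We claim that $\varphi$ is automatically simplicial. Let $H$ be the simple graph on $L_0$ whose edges are the images of the non-monochromatic edges of $T$. It is a minor of the graph of $T$, so by (T1) it has at most $3|L_0|-3\chi$ edges. It contains the graph of $L$, which has exactly that many. The two graphs are thus equal, and $\varphi$ sends every face of $T$ to a clique of $L$. A clique of $L$ is a set of pairwise comparable faces of $K$, hence a chain, hence a face of $L$. This proves the claim, and $T$ contracts to $L$ by Lemma~\ref{l:contract}.

Next define $\pi\colon L_0\to K_0$ by choosing a vertex $\pi(A)\in A$ in each nonempty face $A$ of $K$. This map is simplicial, since it sends a chain into its largest member. The class $\pi^{-1}(v)$ consists of $\{v\}$ and some of its neighbors, so it is connected. If $A=\{u,v\}$ is an edge of $K$ and, say, $\pi(A)=u$, then $A$ is the image of the edge of $L$ joining $A$ to $\{v\}$. By Lemma~\ref{l:contract} again, $L$ contracts to $K$.
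\end{proof}

\begin{lemma}\label{l:voronoi}
Let $G$ be a finite simple graph, topologically embedded in a closed connected Riemannian surface $S$. If $\rho>0$ is small enough, then $G$ is a minor of the graph of $\Del(P)$ for every finite $\rho$-dense set $P$.
\end{lemma}
\begin{proof}
Cut each edge $e$ of $G$ into three consecutive closed arcs, and let $X_e$ be the middle one. For a vertex $v$, let $X_v$ be the union of $v$ and the arcs that end at $v$. These sets are compact and connected. Two of them meet exactly when they are $X_v$ and $X_e$ with $v\in e$. Let $2\rho$ be smaller than the distance between any two disjoint ones.

For a vertex or edge $s$ of $G$, put
\[
W_s=\{a\in P:\Vor(a)\cap X_s\ne\emptyset\}.
\]
This set is connected in $\Del(P)$, since otherwise its Voronoi cells would split $X_s$ into two disjoint nonempty closed sets. Its points are within distance $\rho$ of $X_s$, so $W_s$ meets $W_t$ if and only if $X_s$ meets $X_t$.

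For each edge $e=uv$, take a shortest path inside $W_e$ from $W_u$ to $W_v$. Its inner vertices lie in no $W_s$ with $s\ne e$. Adding them to $W_u$, for every $e$, turns the sets $W_v$ into branch sets for $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:universal}]
Take $\rho\le r(S)$ small enough for Lemma~\ref{l:voronoi}, applied to the graph of $\sd K$. Then $\Del(P)$ triangulates $S$ by Theorem~\ref{t:leibon}, and it contracts to $K$ by Theorem~\ref{t:minor}.
\end{proof}

\section{Concentration of exterior algebraic shifting over every field}\label{sec:random}
We show that $4$-acyclicity and area-rigidity are inherited under vertex-splits, and that each holds for some triangulation of $S$. Universality then gives both properties for $\Del(P_n)$, and together they determine its shifting.

The first lemma is Whiteley's vertex-splitting argument~\cite{Whiteley}. It was adapted to these two properties in~\cite[Lemma 3.3.1]{Nevo} and~\cite[Lemma 3.1]{BNPvol}.

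\begin{lemma}\label{l:split}
Suppose that a triangulation $T$ of $S$ contracts to $K$. If $K$ is $4$-acyclic, then so is $T$. If $K$ is area-rigid, then so is $T$.
\end{lemma}
\begin{proof}
We may assume that $K=T/uv$, with $u$ and $v$ merged into a vertex $w$. Let $uva$ and $uvb$ be the triangles containing $uv$. As $uv$ is in no missing triangle, $a$ and $b$ are the only common neighbors of $u$ and $v$. Take $p$ generic on $K_0$, in $\F^4$ or in $\F^2$ respectively, and define it on $T_0$ by $p_u=p_v=p_w$.

Let $K$ be $4$-acyclic and let $\omega$ be a stress of $T$ at $p$. Setting $\omega_{xw}=\omega_{xu}+\omega_{xv}$, and keeping the weights away from $u$ and $v$, gives a stress of $K$. Indeed, its equation at $w$ is the sum of the equations at $u$ and $v$, in which the terms of $uv$ cancel, and the other equations are unchanged. This stress is zero, so $\omega$ is supported on $uv,ua,ub,va,vb$. The vectors $p_w,p_a,p_b$ are independent, so the equations at $u$ and $v$ give $\omega=0$.

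Let $K$ be area-rigid and let $q$ be a motion of $T$ at $p$. For the triangles $uva$ and $uvb$, equation \eqref{eq:motion} reads
\[
\det(q_u-q_v,p_w-p_a)=\det(q_u-q_v,p_w-p_b)=0.
\]
Hence $q_u=q_v$, and $q$ comes from a motion of $K$. So the motion space of $T$ at $p$ has dimension at most $5$.
\end{proof}

The first half of the next lemma is an observation from~\cite[Section 6]{BNP}. The use of connected sums in the second half also follows~\cite{BNP}.

\begin{lemma}\label{l:seeds}
Every closed connected surface has a $4$-acyclic triangulation and an area-rigid triangulation.
\end{lemma}
\begin{proof}
Let $K$ be any triangulation, and consider a stress of $\sd K$ at a generic $p$. Any four of the vectors $p_u$ are independent. The barycenter of an edge has degree $4$, so by \eqref{eq:stress} the stress vanishes on all edges at such a vertex. The barycenter of a triangle has only three other edges, so the stress vanishes on these too. No edges remain, and thus $\sd K$ is $4$-acyclic.

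For area-rigidity, let $L$ be the $7$-vertex torus or the $6$-vertex projective plane, with one triangle removed, and let $m=|L_0|$. Then $L$ has $13$ or $9$ triangles respectively, and $H_2(L;\F)=0$. By (A1) and (A2), $\exshift L$ has equally many triangles, all containing $1$. There are $15$ or $10$ triples in $[m]$ that contain $1$, so at most two of them are absent from $\exshift L$. If $\{1,3,m\}$ were absent, then by shiftedness $\{1,4,m\}$ and $\{1,5,m\}$ would be absent as well. So $L$ is area-rigid by Lemma~\ref{l:dictionary}.

Now let $K$ be an area-rigid triangulation. Form $K'$ by removing a triangle $abc$ from $K$ and gluing a copy of $L$ along its boundary. Let $q$ be a motion of $K'$ at a generic $p$. After subtracting a trivial motion we may assume that $q$ vanishes on $L$, and in particular at $a,b,c$. Then \eqref{eq:motion} holds for $abc$ too, so $q$ restricts to a motion of $K$, which must be trivial. An affine map that vanishes at $p_a,p_b,p_c$ is zero. Hence $q=0$, and $K'$ is area-rigid.

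The boundary of the tetrahedron is area-rigid, as its shifting contains $\{1,3,4\}$ by (A1). By the classification of surfaces, repeating the gluing from this starting point reaches every closed connected surface.
\end{proof}

\begin{proposition}\label{p:lex}
If an $n$-vertex triangulation $T$ of $S$ is both $4$-acyclic and area-rigid, then $\exshift T=\Delta_\F(S,n)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{l:dictionary} and shiftedness, $\exshift T$ contains the $2n-5$ triangles $A\le\{1,3,n\}$ and the $3n-6$ edges $A\le\{3,n\}$, and each of its other edges has the form $\{4,j\}$. It follows that each of its other triangles through $1$ has the form $\{1,4,j\}$. By (T1), (A1) and (A2), there are $6-3\chi$ such edges, $5-2\chi-\beta$ such triangles, and $\beta$ triangles avoiding $1$. By shiftedness, in both families $j$ runs through consecutive values starting at $5$, and the triangle avoiding $1$, if there is one, is $\{2,3,4\}$.
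\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:random}]
Choose $\rho$ so that Theorem~\ref{t:universal} applies to both triangulations of $S$ from Lemma~\ref{l:seeds}. If $P_n$ is $\rho$-dense and locally in general position, then $\Del(P_n)$ contracts to each of them. It is then $4$-acyclic and area-rigid by Lemma~\ref{l:split}, and Proposition~\ref{p:lex} gives its shifting. It remains to check that the two conditions hold a.a.s.

Cover $S$ by finitely many open balls of radius $\rho/2$. Each has positive volume, so a.a.s.\ $P_n$ meets all of them, and then it is $\rho$-dense.

Four points on a circle have the form $(\exp_x(t\xi_i))_{i=1}^4$, with $t$ real and $\xi_i$ unit tangent vectors at a point $x$. Such quadruples lie in a smooth image of a $7$-dimensional manifold, while all quadruples form an $8$-dimensional one. Likewise, the triples $(x,\exp_x(s\xi),\exp_x(t\xi))$ on a geodesic lie in a smooth image of a $5$-dimensional manifold inside a $6$-dimensional one. Both images have measure zero. So almost surely the $n$ points are distinct and locally in general position.
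\end{proof}

\section{Concluding remarks}\label{sec:conclude}
Theorem~\ref{t:minor} can be combined with other sources of minors. Let $S$ be different from the sphere. Robertson and Seymour~\cite{RS} proved that for each graph $G$ embedded in $S$, every graph embedded in $S$ with large enough face-width has $G$ as a minor. Lemma~\ref{l:voronoi} is an elementary metric counterpart of this much deeper theorem, which was not used above.

The face-width of a triangulation equals its \emph{edge-width}, the length of a shortest noncontractible cycle. Using~\cite{RS} in place of Lemma~\ref{l:voronoi}, we find that for each triangulation $K$ of $S$, all triangulations of $S$ of large enough edge-width contract to $K$. By Lemmas~\ref{l:split} and~\ref{l:seeds} and Proposition~\ref{p:lex}, there is then a constant $k(S)$ such that every $n$-vertex triangulation of $S$ of edge-width at least $k(S)$ has shifting $\Delta_\F(S,n)$.

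Consequently, Conjecture 1.5 of~\cite{BNP} on uniformly random triangulations holds for $S$ provided that the edge-width in that model tends to infinity in probability. Bender, Gao and Richmond~\cite{BGR} proved estimates of this kind for several families of rooted maps. We do not verify the estimate for that model here.

\end{document}
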